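\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Cubic equations in seven variables]{Smooth cubic equations in seven variables with a line\\ at infinity satisfy the integral Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Browning and Heath-Brown showed that a cubic equation with non-singular cubic part, in at least ten variables, has an integer solution if it is soluble modulo every integer. We show that seven variables suffice for a smooth equation whose cubic part is non-singular and vanishes on a rational line. More generally, we prove strong approximation for such equations over every number field. The proof is unconditional and does not use the circle method.
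\end{abstract}
\maketitle

\section{Historical Introduction}

The oldest way to solve a cubic equation in integers is to find a line along which it becomes linear. Thus the identity
\[
6y=(y+1)^3+(y-1)^3+(-y)^3+(-y)^3
\]
shows that every integer is a sum of five integer cubes. \citet{Mordell} applied polynomial identities to sums of four cubes, and \citet{Dem} used them to represent every integer $N\not\equiv\pm4\pmod 9$. The missing classes expose the weakness of the method. If $N\equiv4\pmod9$, then any solution satisfies $x\equiv(1,1,1,1)\pmod 3$. A suitable line through $x$ would have a primitive direction $e$ with $\sum e_i^3=\sum x_ie_i^2=0$, and this is impossible modulo $9$. So the lines can miss every solution at a single prime.

\bigskip

For a general cubic polynomial $f\in\Z[x_1,\dots,x_n]$, with cubic part $F$, one asks whether the \textbf{integral Hasse principle} holds: does solubility of $f=0$ modulo every integer imply solubility in $\Z$? Let $h$ be the least codimension of a subspace of $\Q^n$ on which $F$ vanishes. \citet{DL} proved the principle for $h\ge17$, and \citet{Watson} proved it for $n\ge15$ and $4\le h\le n-3$. For non-singular $F$, \citet{BHB} showed that $n\ge10$ is enough. This is the best published bound known to us for such equations in general. The circle method reaches seven variables for diagonal equations; see \citet{Vaughan}.

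\bigskip

For rational points, geometry does much better once a line is available. \citet{Harari} proved weak approximation for every smooth cubic hypersurface of dimension at least three that contains a rational line, by fibring it into conics. Integer points have needed more than a line. If the projective hypersurface $F=0$ contains a rational plane, then $f=0$ is fibred into affine quadric surfaces, and families of that kind were studied by \citet{CTX} and \citet{CTH}. A line gives only affine conics. Their Pell equations are very good at producing new integer points from old ones, as in the work of \citet{Coccia} and \citet{AL} on cubic surfaces. Whether a conic has an integer point in the first place, however, depends on a class group which varies with the conic.

\medskip

We show here that in seven or more variables a line is nevertheless enough.

\begin{thm}\label{thm:Z}
Let $f\in\Z[x_1,\dots,x_n]$ be a cubic polynomial with $n\ge7$, such that the affine hypersurface $f=0$ is smooth over $\Q$. Suppose that the cubic part $F$ of $f$ is non-singular and vanishes on a two-dimensional subspace of $\Q^n$. If $f=0$ is soluble modulo every positive integer, then it is soluble in integers.
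\end{thm}

For example, the theorem applies to $F(x)=N$ for every $N\ne0$ and every non-singular form $F=x_1Q_1+\dots+x_5Q_5$, where the $Q_i$ are quadratic forms in $x_1,\dots,x_7$. Solubility modulo every integer gives a solution in every $\Z_p$, so Theorem~\ref{thm:Z} is contained in the following strong approximation theorem.

\begin{thm}\label{thm:main}
Let $k$ be a number field, and let $f\in k[x_1,\dots,x_n]$ be a cubic polynomial with $n\ge7$ and cubic part $F$. Suppose that
\[
X=\{f=0\}\subset\A^n,\qquad S=\{F=0\}\subset\PP^{n-1}
\]
are smooth, and that $S$ contains a line $L$ defined over $k$. Then $X(k)$ is dense in the space of points of $X$ over the finite ad\`eles of $k$.
\end{thm}

Two classical devices enter the proof. One is the solution of an equation that is linear in one variable, by prescribing the value of that variable's coefficient. The other is the chord and tangent construction, which \citet{SD} used to prove weak approximation results for rational points. We combine them so as to remove the denominators of a rational point supplied by Harari's theorem.

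\section{The Main Criterion}\label{sec:criterion}

We keep the hypotheses of Theorem~\ref{thm:main} throughout. A \textbf{prime} $\fp$ is a finite place of $k$, with completion $k_\fp$, valuation ring $\cO_\fp$ and residue field $\F_\fp$. For a finite set of primes $\Sigma$, let $\cO_\Sigma$ be the ring of elements of $k$ that are integral outside $\Sigma$. By the Chinese remainder theorem, $\cO_\Sigma$ is dense in $\prod_{\fp\in\Sigma}k_\fp$. The word \textbf{general} means outside a proper Zariski closed subset.

Fix non-empty open sets $\Omega_\fp\subseteq X(k_\fp)$, with $\Omega_\fp=X(k_\fp)\cap\cO_\fp^n$ for all but finitely many $\fp$. We must find a point of $X(k)$ lying in every $\Omega_\fp$.

For $P\in X$, write
\[
f(P+v)=\ell_P(v)+Q_P(v)+F(v),
\]
where $\ell_P\ne0$ is a linear form and $Q_P$ is a quadratic form. Let $T_P=\ker\ell_P$. If $v\in T_P$ then $f(P+\tau v)=\tau^2Q_P(v)+\tau^3F(v)$. Hence, provided $F(v)\ne0$, the point
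\begin{equation}\label{eqn:psi}
\psi_P(v)=P-\frac{Q_P(v)}{F(v)}\,v
\end{equation}
lies on $X$. In this section we give a criterion (Proposition~\ref{prop:criterion}) for one of these points to lie in every $\Omega_\fp$.

We need strong approximation for quadrics. The following statement is \citet[104:3]{OMeara}, combined with the Hasse--Minkowski theorem.

\begin{thm}[Eichler, Kneser]\label{thm:EK}
Let $q$ be a non-degenerate quadratic form over $k$ in $m\ge4$ variables, isotropic at some archimedean place. Let $\nu\in k^\times$ be represented by $q$ at every archimedean place, and let $\Sigma$ be a finite set of primes. For each prime $\fp$ let $z_\fp\in k_\fp^m$ satisfy $q(z_\fp)=\nu$, with $z_\fp\in\cO_\fp^m$ for $\fp\notin\Sigma$. Then $q(z)=\nu$ has solutions $z\in\cO_\Sigma^m$ arbitrarily close to $z_\fp$ for all $\fp\in\Sigma$.
\end{thm}

We also use a consequence of the estimate of \citet{LW}. A geometrically integral affine or projective variety over a finite field has a smooth rational point, provided the field is large in terms of the degree and the ambient dimension. In particular, a fixed non-empty open subset of a geometrically integral variety over $k$ has points modulo all but finitely many primes.

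Call a cubic form $G$ in $r$ variables \textbf{one-nodal} if the projective hypersurface $G=0$ has exactly one singular point over $\bar k$, and this is an ordinary double point. The singular point is then defined over $k$. In suitable coordinates $v=(y,z)$, with $z=(z_1,\dots,z_{r-1})$, we have
\begin{equation}\label{eqn:nodal}
G(v)=y\,q(z)+C(z),
\end{equation}
where $q$ is a non-degenerate quadratic form and $C$ is a cubic form. We call $q$ the \textbf{tangent cone}.

\begin{lem}\label{lem:large}
Let $r\ge5$, let $G$ be one-nodal as in \eqref{eqn:nodal}, and let $Q$ be a non-degenerate quadratic form in $v$. The following hold for all but finitely many primes $\fp$.
\begin{enumerate}
\item[(a)] For every $\kappa\in\fp\cO_\fp$ there is $v=(y,z)\in\cO_\fp^r$ with $G(v)=\kappa$, $Q(v)=0$ and $q(z)\ne0$.
\item[(b)] For every $\kappa\in\cO_\fp^\times$ and $\nu\in\fp\cO_\fp$ there is $z\in\cO_\fp^{r-1}$ with $q(z)=\nu$ and $C(z)=\kappa$.
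\end{enumerate}
\end{lem}

\begin{proof}
We first show that $(Q,G)$ is a prime ideal of $\bar k[v]$. As $Q$ has rank at least $5$, the ring $\bar k[v]/(Q)$ is factorial (Klein--Nagata). So if the ideal is not prime, then
\[
G=\ell_0Q+\ell_1Q_1
\]
with $\ell_0,\ell_1$ linear and $Q_1$ quadratic. The projective scheme $\ell_0=\ell_1=Q=Q_1=0$ has dimension at least $r-5$, and its points are singular points of $G=0$. Thus $r=5$, and the scheme is supported at the node, where it has length $4$ by B\'ezout's theorem. On the other hand, in an affine chart the quadratic part of $G$ at the node is $d\ell_0\,dQ+d\ell_1\,dQ_1$. This has rank $4$, so the four differentials are independent and the length is $1$. We have a contradiction.

Hence the cone $Q=G=0$ is geometrically integral. The form $q$ has rank $r-1$, so it is not a multiple of $Q$ and does not vanish identically on this cone. For all but finitely many $\fp$, the cone therefore has an $\F_\fp$-point where $q\ne0$ and where $dQ$, $dG$ are independent. Hensel's lemma gives (a).

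For (b), consider the affine variety $q=0$, $C=1$. It is geometrically irreducible unless $C/z_1^3$ is a cube in the function field of the projective quadric $q=0$ over $\bar k$. The ring $\bar k[z]/(q)$ is normal, so in that case $C=\ell_1^3+\ell_0q$ for linear forms $\ell_0,\ell_1$, possibly zero. Then $G=(y+\ell_0)q+\ell_1^3$ is singular along $y+\ell_0=q=\ell_1=0$. This has projective dimension at least $r-4\ge1$, which is again a contradiction.

For all but finitely many $\fp$, the reduction of $q=0$, $C=1$ is thus geometrically irreducible. The same holds for $q=0$, $C=\kappa$ with $\kappa$ any unit, as the two are isomorphic over $\overline{\F}_\fp$ by scaling. So the latter has an $\F_\fp$-point $z$ once $\F_\fp$ is large, uniformly in $\kappa$. There $dq$ is non-zero and kills the vector $z$, while $dC$ takes the value $3\kappa\ne0$ on $z$. The differentials are therefore independent, and Hensel's lemma gives (b).
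\end{proof}

\begin{lem}\label{lem:divide}
Let $G$ and $Q$ be as in Lemma~\ref{lem:large}, and suppose that $q$ is isotropic at some archimedean place. Let $\Sigma$ be a sufficiently large finite set of primes, and for $\fp\in\Sigma$ let $v_\fp\in k_\fp^r$. Then there is $v\in\cO_\Sigma^r$, arbitrarily close to $v_\fp$ for all $\fp\in\Sigma$, such that
\[
G(v)\ne0,\qquad Q(v)/G(v)\in\cO_\Sigma .
\]
\end{lem}

\begin{proof}
We take $\Sigma$ so large that every $\fp\notin\Sigma$ is odd and satisfies Lemma~\ref{lem:large}, that $Q$ and $G$ have coefficients in $\cO_\Sigma$, and that $\det q\in\cO_\Sigma^\times$. Write $v_\fp=(y_\fp,z_\fp)$. After a small perturbation, $G(v_\fp)\,q(z_\fp)\ne0$ for all $\fp\in\Sigma$.

Choose a non-zero $\kappa\in\cO_\Sigma$ very close to $G(v_\fp)$ for all $\fp\in\Sigma$. Multiplying $v_\fp$ by a scalar close to $1$, we may suppose that $G(v_\fp)=\kappa$. Let $\Sigma'$ consist of $\Sigma$ and the primes dividing $\kappa$. For $\fp\in\Sigma'\setminus\Sigma$, take $v_\fp=(y_\fp,z_\fp)$ from Lemma~\ref{lem:large}(a). Put
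\[
\theta(z)=\left(\frac{\kappa-C(z)}{q(z)},\;z\right),\qquad\text{so that}\quad G(\theta(z))=\kappa .
\]
For each $\fp\in\Sigma'$, the map $\theta$ is continuous at $z_\fp$ and $\theta(z_\fp)=v_\fp$.

Next choose a non-zero $\nu\in\cO_{\Sigma'}$ very close to $q(z_\fp)$ for all $\fp\in\Sigma'$. The admissible $\nu$ include a coset of a fractional ideal. So we may also arrange that $\nu$ has the sign of $q$ at each real place where $q$ is definite. We now choose local solutions $z'_\fp$ of $q=\nu$.
\begin{itemize}
\item If $\fp\in\Sigma'$, multiply $z_\fp$ by a suitable scalar close to $1$.
\item If $\fp\notin\Sigma'$ and $\fp\mid\nu$, take the integral solution with $C(z'_\fp)=\kappa$ given by Lemma~\ref{lem:large}(b).
\item At any other prime, take any integral solution. One exists because $q$ is unimodular and $\nu$ is a unit.
\end{itemize}
By Theorem~\ref{thm:EK} there is $z\in k^{r-1}$ with $q(z)=\nu$, very close to $z'_\fp$ at the primes of the first two kinds, and integral at the others.

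Let $v=\theta(z)$. For $\fp\in\Sigma'$, this is as close to $v_\fp$ as we wish. In particular, for $\fp\in\Sigma'\setminus\Sigma$ it is integral and satisfies $Q(v)\in\kappa\cO_\fp$, because $Q(v_\fp)=0$. For $\fp\notin\Sigma'$ we have $C(z)\equiv\kappa\pmod{\nu\cO_\fp}$, so $v$ is integral. At these primes $\kappa$ is a unit, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $P\in X(k)$, and let $W\subseteq T_P$ be a $k$-subspace of dimension at least $5$. Suppose that
\begin{enumerate}
\item[(i)] $Q_P$ is non-degenerate on $W$;
\item[(ii)] $F|_W$ is one-nodal;
\item[(iii)] the tangent cone of $F|_W$ is isotropic at some archimedean place;
\item[(iv)] for every prime $\fp$ there is $v_\fp\in W\otimes k_\fp$ with $F(v_\fp)\ne0$ and $\psi_P(v_\fp)\in\Omega_\fp$.
\end{enumerate}
Then some point of $X(k)$ lies in every $\Omega_\fp$.
\end{prop}

\begin{proof}
Choose a basis of $W$ in which $G=F|_W$ has the shape \eqref{eqn:nodal}, and let $Q=Q_P|_W$. Take $\Sigma$ large enough for Lemma~\ref{lem:divide}. Enlarge it so that, for $\fp\notin\Sigma$, the point $P$ and the basis vectors are integral and $\Omega_\fp=X(k_\fp)\cap\cO_\fp^n$. Let $v$ be given by that lemma. Then $\psi_P(v)\in\Omega_\fp$ for $\fp\in\Sigma$ by continuity, and for $\fp\notin\Sigma$ by \eqref{eqn:psi}.
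\end{proof}

\section{Plan for the paper}

It remains to find $P$ and $W$. The advantage of Proposition~\ref{prop:criterion} is that $P$ need only be rational, and the real work lies in condition (iv).

Section~\ref{sec:geometry} collects the geometry that we need. In Section~\ref{sec:local} we show that (iv) is automatic at any prime where $P\in\Omega_\fp$, however badly $X$ reduces there. The reason is that a quadratic form in five $\fp$-adic variables has a non-trivial zero. Harari's theorem lets us put $P$ in $\Omega_\fp$ at all the bad primes, at the price of denominators at some good primes. At those primes, (iv) holds as soon as the affine space $P+W$ has an integral point.

In Section~\ref{sec:point} we choose $P$ so that, at each good prime in its denominator, it reduces to a sufficiently general point of $S$. In Section~\ref{sec:complete} we use the lines of $S$ through these reductions to construct $W$.

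\section{Some Properties of Tangent Sections}\label{sec:geometry}

Write $F(u,v,w)$ for the symmetric trilinear form with $F(v,v,v)=F(v)$. We use the same letter for a non-zero vector and the corresponding projective point. For $c\in S$ and $P\in X$, put
\[
H_c=\{v\;:\;F(c,c,v)=0\},\qquad S_P=S\cap\PP(T_P).
\]
Thus $H_c$ is the tangent hyperplane to $S$ at $c$.

\begin{lem}\label{lem:irreducible}
Over any field, the restriction of a non-singular cubic form in $n\ge7$ variables to a subspace of codimension $j\le2$ is absolutely irreducible.
\end{lem}

\begin{proof}
Let the subspace be $x_1=\dots=x_j=0$. On the projective singular locus of the restriction, the first $j$ partial derivatives of the form have no common zero. So this locus has dimension at most $j-1\le1$. If the restriction were zero or reducible, the dimension would be at least $n-j-3\ge2$.
\end{proof}

Let $Y$ be a smooth projective cubic hypersurface of dimension at least $2$, in characteristic zero. Its \textbf{Gauss map} sends a point to its tangent hyperplane. We use the following standard facts \citep{Katz}. The Gauss map is finite, and is birational onto the dual hypersurface, whose own dual is $Y$. For general $c\in Y$, the section of $Y$ by the tangent hyperplane at $c$ is one-nodal, with node $c$.

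\begin{lem}\label{lem:move}
Suppose that $Y$ is defined over $k$, and let $e\in Y(k)$. Fix neighbourhoods of $e$ at finitely many places of $k$. The points of $Y(k)$ lying in all these neighbourhoods are Zariski dense in $Y$.
\end{lem}

\begin{proof}
A smooth cubic hypersurface of dimension at least $2$ with a rational point is unirational \citep{Kollar}. Let $\varphi:\A^m\dashrightarrow Y$ be a dominant map over $k$. For general $s_0\in k^m$, the line joining $a=\varphi(s_0)$ to $e$ is not tangent to $Y$ at $a$. Let $b\in Y(k)$ be its third point of intersection with $Y$. Let $\sigma$ be the birational involution of $Y$ sending $x$ to the third point on the line $bx$. This is defined at $a$, and $\sigma(a)=e$. Thus $\sigma\circ\varphi$ is dominant, is defined at $s_0$, and takes the value $e$ there. The lemma follows, because the points of $k^m$ close to $s_0$ at the given places are Zariski dense in $\A^m$.
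\end{proof}

Let $e_1,e_2\in k^n$ span the line $L$. For $u\in S$, put
\[
e(u)=F(u,u,e_2)\,e_1-F(u,u,e_1)\,e_2 .
\]
When non-zero, this is the point where $H_u$ meets $L$.

\begin{lem}\label{lem:Phi}
There is a non-constant form $\Phi$ over $k$, not divisible by $F$, with the following property for all but finitely many primes $\fp$. If $u\in S(\F_\fp)$ and $\Phi(u)\ne0$, then
\begin{enumerate}
\item[(a)] $F(e(u),e(u),u)\ne0$;
\item[(b)] for every point $c\ne u$ of $S(\overline{\F}_\fp)$ with $F(u,u,c)=F(u,c,c)=0$, the linear forms
\begin{equation}\label{eqn:three}
F(u,u,\cdot\,),\qquad F(u,c,\cdot\,),\qquad F(c,c,\cdot\,)
\end{equation}
are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
We first prove (a) and (b) for general $u\in S(\bar k)$. Projection from $L$ is a morphism on the blow-up of $S$ along $L$, and its general fibre is smooth. So the plane spanned by $L$ and a general $u$ meets $S$ in $L$ and a smooth conic through $u$. The hyperplane $H_u$ cuts this plane in the tangent line to the conic at $u$, which meets $L$ at $e=e(u)$. We have $F(u)=F(u,u,e)=F(e)=0$. If also $F(e,e,u)=0$, then this tangent line would lie in $S$, which it does not. This proves (a).

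In (b), the line joining $u$ and $c$ lies in $S$. On it the Gauss map of $S$ is
\[
su+tc\;\longmapsto\;s^2F(u,u,\cdot\,)+2st\,F(u,c,\cdot\,)+t^2F(c,c,\cdot\,),
\]
and there are no base points because $S$ is smooth. If the forms \eqref{eqn:three} are dependent, this is a map of degree two onto a line. (The line $uc$ is then of the second type, in the sense of \citet{CG}.) The fibre of the Gauss map through $u$ therefore has length at least two. This is impossible for general $u$, as the Gauss map is finite and birational onto its image.

Now extend $S$ to a smooth scheme over $\cO_\Sigma$, for some large $\Sigma$. By Chevalley's theorem, the points $u$ of this irreducible scheme at which (a) or (b) fails form a constructible set. We have shown that this set omits the generic point. It is therefore contained in a hypersurface $\Phi=0$ that does not contain $S$.
\end{proof}

\begin{lem}\label{lem:general}
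There is a dense Zariski open set $X^0\subseteq X$ such that, for $P\in X^0$, the form $Q_P$ is non-degenerate on $T_P$, the variety $S_P$ is smooth, and $\Phi$ does not vanish identically on $S_P$.
\end{lem}

\begin{proof}
Let $\tilde f(x,t)$ be the homogenization of $f$, and let $\overline X\subset\PP^n$ be its zero locus. The $n$ quadratic forms $\partial\tilde f/\partial x_i$ have no common zero on $\overline X$, because $X$ and $S$ are smooth. They define a finite morphism $\overline X\to\PP^{n-1}$, which is surjective by dimension and so is generically \'etale. On $X$ it is the map $P\mapsto[\ell_P]$. Its differential at $P$ is the map $T_P\to T_P^*$ given by the polar form of $Q_P$, which proves the first assertion. The other two hold for the section of $S$ by a general hyperplane, by Bertini's theorem, and hence for general $P$.
\end{proof}

\section{The Local Condition}\label{sec:local}

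We now fix a non-empty finite set $B$ of \textbf{bad primes}. It is chosen so that every $\fp\notin B$ has the following properties.
\begin{itemize}
\item $\fp\nmid6$, and $f$, $\Phi$, $e_1$, $e_2$ are integral at $\fp$.
\item $F$ is non-singular modulo $\fp$, and Lemma~\ref{lem:Phi} holds at $\fp$.
\item $\Omega_\fp=X(k_\fp)\cap\cO_\fp^n$.
\item Every geometrically integral variety of degree at most $6$ in $\A^n$ or $\PP^n$ over $\F_\fp$ has a smooth $\F_\fp$-point.
\end{itemize}
We also shrink $\Omega_\fp$ for one $\fp\in B$ so that it lies in $X^0(k_\fp)$. Any point of $X(k)$ lying in $\Omega_\fp$ for all $\fp\in B$ then belongs to $X^0$.

\begin{lem}\label{lem:local}
Let $P\in X(k)$. Let $W\subseteq T_P$ be a $k$-subspace of dimension at least $n-2$ on which $Q_P$ is non-degenerate. Condition (iv) of Proposition~\ref{prop:criterion} holds at $\fp$ in each of the following cases:
\begin{enumerate}
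\item[(a)] $P\in\Omega_\fp$;
\item[(b)] $\fp\notin B$, and the affine space $P+W\otimes k_\fp$ meets $\cO_\fp^n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:irreducible}, the form $F|_W$ is absolutely irreducible. Since $\dim W\ge5$, the form $Q_P$ is isotropic on $W\otimes k_\fp$. Its $k_\fp$-zeros are therefore Zariski dense in the quadric $Q_P=0$, and one of them, say $v$, has $F(v)\ne0$. Then $\psi_P(v)=P$, which proves (a).

In case (b), the integral points of $P+W\otimes k_\fp$ form a translate of a direct summand of $\cO_\fp^n$ of corank at most $2$. Restrict $f$ to this translate and reduce modulo $\fp$. The cubic part of the resulting polynomial is absolutely irreducible by Lemma~\ref{lem:irreducible}, and hence so is the polynomial itself. It therefore has a smooth zero over $\F_\fp$, which lifts by Hensel's lemma. We obtain a smooth point $v\in W\otimes k_\fp$ of the absolutely irreducible hypersurface
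\[
Q_P(v)+F(v)=0
\]
such that $P+v\in\cO_\fp^n$. As $Q_P|_W\ne0$, the form $F$ does not vanish identically on this hypersurface. Moving $v$ slightly along it, we may suppose that $F(v)\ne0$. Then $\psi_P(v)=P+v\in\Omega_\fp$.
\end{proof}

A \textbf{pole} of $P\in X(k)$ is a prime $\fp\notin B$ with $P\notin\cO_\fp^n$. At a pole we write $P=u/t$, where $u\in\cO_\fp^n$ is primitive and $t\in\fp\cO_\fp$. As $\tilde f(u,t)=0$, the vector $u$ reduces to a point of $S(\F_\fp)$. We call the pole \textbf{ordinary} if $\Phi(u)$ is a unit.

\begin{lem}\label{lem:pole}
Let $\fp$ be a pole of $P=u/t$, and let $\lambda=t^2\ell_P$. Then $\lambda$ has coefficients in $\cO_\fp$, and
\[
\lambda\equiv3F(u,u,\cdot\,)\not\equiv0\pmod\fp,\qquad\lambda(P)\in\cO_\fp .
\]
In particular, $P+T_P\otimes k_\fp$ meets $\cO_\fp^n$.
\end{lem}

\begin{proof}
The coefficients of $\lambda$ are the numbers $(\partial\tilde f/\partial x_i)(u,t)$. This gives the congruence, and the reduction is non-zero because $F$ is non-singular modulo $\fp$. By Euler's identity,
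\[
\lambda(u)+t\,\frac{\partial\tilde f}{\partial t}(u,t)=3\tilde f(u,t)=0,
\]
so $\lambda(P)=\lambda(u)/t$ is integral. Finally, $P+T_P\otimes k_\fp$ is the hyperplane $\lambda(x)=\lambda(P)$, and $\lambda$ is primitive.
\end{proof}

\section{A Rational Point with Ordinary Poles}\label{sec:point}

We start from the following result \citep[5.2.2]{Harari}.

\begin{thm}[Harari]\label{thm:Harari}
A smooth projective cubic hypersurface of dimension at least $3$ over a number field $k$, containing a line defined over $k$, satisfies weak approximation.
\end{thm}

This gives no control over the poles. To gain it we use strong approximation for the complement of a codimension two subset of affine space. This is well known (see \citet{CX}), and we include the short proof of the case we need.

\begin{lem}\label{lem:coprime}
Let $R_1,R_2$ be coprime non-constant polynomials over $k$ in $m\ge2$ variables. If $\Sigma$ is a sufficiently large finite set of primes, then the $v\in\cO_\Sigma^m$ for which $R_1(v)$ and $R_2(v)$ generate the unit ideal of $\cO_\Sigma$ are dense in $\prod_{\fp\in\Sigma}k_\fp^m$.
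\end{lem}

\begin{proof}
Take $\Sigma$ so large that, for $\fp\notin\Sigma$, both polynomials are integral and $R_1$ takes a unit value on $\cO_\fp^m$. It is enough to approximate a given $v_0\in\cO_\Sigma^m$ with $R_1(v_0)\ne0$. Let $\Sigma_1$ be the set of primes outside $\Sigma$ dividing $R_1(v_0)$.

Choose $d\in\cO_\Sigma^m$ so that $R_1(v_0+d)$ is a unit at all primes of $\Sigma_1$, and so that the line $v_0+\tau d$ misses the variety $R_1=R_2=0$ over $\bar k$. This is possible: the first condition holds on a Zariski dense set by the Chinese remainder theorem, and the second holds for general $d$ because the variety has codimension at least two. The two polynomials $R_i(v_0+\tau d)$ in $\tau$ then have no common root. So they have a common root modulo $\fp\notin\Sigma$ only for $\fp$ in a finite set $\Sigma_2$.

Take $\tau\in\cO_\Sigma$ very close to $0$ at the primes of $\Sigma$, congruent to $1$ modulo those of $\Sigma_1$, and congruent to $0$ modulo those of $\Sigma_2\setminus\Sigma_1$. Then $v=v_0+\tau d$ has the required property.
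\end{proof}

\begin{prop}\label{prop:point}
There is $P\in X^0(k)$ such that $P\in\Omega_\fp$ for all $\fp\in B$, and such that every pole of $P$ is ordinary.
\end{prop}

\begin{proof}
The hypersurface $\overline X$ is smooth and contains $L$. By Theorem~\ref{thm:Harari}, some $P_0\in X(k)$ lies in $\Omega_\fp$ for all $\fp\in B$. In particular $P_0\in X^0$. At each prime $\fp$, either $P_0\in\Omega_\fp$ or $\fp$ is a pole of $P_0$. Lemmas~\ref{lem:local} and~\ref{lem:pole}, with $W=T_{P_0}$, therefore give for every $\fp$ a vector $v_\fp\in T_{P_0}\otimes k_\fp$ with $F(v_\fp)\ne0$ and $\psi_{P_0}(v_\fp)\in\Omega_\fp$.

Fix a basis of $T_{P_0}$, and let $R_1$, $R_2$ be the restrictions of $F$ and $Q_{P_0}\Phi$ to this space. They are coprime by Lemmas~\ref{lem:irreducible} and~\ref{lem:general}. Take $\Sigma\supseteq B$ large enough for Lemma~\ref{lem:coprime}, and such that $P_0$ and the basis are integral outside $\Sigma$. Let $v$ be given by that lemma, very close to $v_\fp$ for $\fp\in\Sigma$. Then $F(v)\ne0$, and
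\[
P=\psi_{P_0}(v)=\frac{F(v)P_0-Q_{P_0}(v)\,v}{F(v)}
\]
lies in $\Omega_\fp$ for all $\fp\in\Sigma$. Thus $P\in X^0$, and any pole $\fp$ of $P$ lies outside $\Sigma$ and divides $F(v)$. At such a prime, $Q_{P_0}(v)$ and $\Phi(v)$ are units. The numerator above is then primitive and is congruent to a unit multiple of $v$, so the pole is ordinary.
\end{proof}

\section{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:complete}

Fix $P$ as in Proposition~\ref{prop:point}, and let $Y=S_P$. This is a smooth cubic hypersurface in $\PP(T_P)$, of dimension $n-3\ge4$. For $c\in Y$ put
\[
W_c=T_P\cap H_c,\qquad\Gamma_c=Y\cap\PP(W_c).
\]
Thus $\Gamma_c$ is the tangent hyperplane section of $Y$ at $c$, and $\dim W_c=n-2\ge5$. For $v\in W_c$ we have
\begin{equation}\label{eqn:cone}
F(yc+v)=3y\,F(c,v,v)+F(v).
\end{equation}
We shall apply Proposition~\ref{prop:criterion} with $W=W_c$ for a suitable $c\in Y(k)$.

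The line $L$ meets the hyperplane $\PP(T_P)$, so we may choose $e\in Y(k)$ on $L$. If $k$ has a real place, fix one, and use it to view $k$ as a subfield of $\R$.

\begin{lem}\label{lem:finite}
Let $\fp$ be a pole of $P$, and let $a\in Y(k)$ have the same reduction as $e$ in $\PP^{n-1}(\F_\fp)$. Then $\Gamma_a$ has a smooth $k_\fp$-point $c_\fp$ with the following property: for all $c\in Y(k_\fp)$ sufficiently close to $c_\fp$, the affine space $P+W_c$ meets $\cO_\fp^n$.
\end{lem}

\begin{proof}
Write $P=u/t$, let $\lambda$ be as in Lemma~\ref{lem:pole}, and scale $a$ to be primitive in $\cO_\fp^n$. The vector $\lambda(e_2)e_1-\lambda(e_1)e_2$ is congruent to $3e(u)$ modulo $\fp$. As the pole is ordinary, Lemma~\ref{lem:Phi}(a) shows that this vector is primitive. It therefore represents $e$, and the same lemma shows that $F(a,a,u)$ is a unit.

Consider the subscheme $Z$ of $\PP^{n-1}$ over $\cO_\fp$ defined by the following equations in $c$:
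\begin{equation}\label{eqn:Z}
\lambda(c)=F(u,c,c)=F(c)=F(a,a,c)=0 .
\end{equation}
Let $c$ be a geometric point of its reduction. The last equation shows that $c\ne u$. Up to units, the gradients of the first three equations are the forms \eqref{eqn:three}, which are independent by Lemma~\ref{lem:Phi}(b). All three vanish on $u$, whereas the fourth gradient $F(a,a,\cdot\,)$ does not. So the reduction of $Z$ is a smooth complete intersection of degree $6$ and dimension $n-5\ge2$. It is therefore geometrically integral, and has an $\F_\fp$-point.

By Hensel's lemma this lifts to a primitive solution $c_\fp$ of \eqref{eqn:Z}. The independence of the gradients shows that $c_\fp$ is a smooth point of $\Gamma_a$, and that $\lambda$ and $F(c_\fp,c_\fp,\cdot\,)$ are independent modulo $\fp$. Moreover $F(c_\fp,c_\fp,P)=0$, by the second equation.

Now let $c\in Y(k_\fp)$ be primitive and sufficiently close to $c_\fp$. Then $F(c,c,P)\in\cO_\fp$, and $\lambda$ and $F(c,c,\cdot\,)$ are still independent modulo $\fp$. The affine space $P+W_c$ is defined by
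\[
\lambda(x)=\lambda(P),\qquad F(c,c,x)=F(c,c,P).
\]
Both right-hand sides are integral, so there is a solution $x\in\cO_\fp^n$.
\end{proof}

\begin{lem}\label{lem:real}
Suppose that $k\subset\R$. For general $a\in Y(\R)$, the variety $\Gamma_a$ has a smooth real point $c_\infty$ with the following property: for all $c\in Y(\R)$ sufficiently close to $c_\infty$, the quadratic form $v\mapsto F(c,v,v)$ takes both signs on $W_c$.
\end{lem}

\begin{proof}
Some real linear section of $Y$ is a smooth cubic surface. It has $27$ lines, so one of them is real. Call it $\Lambda$. The Gauss map of $Y$ is finite, so its restriction to $\Lambda$ is ramified at only finitely many points. For general $a$, the hyperplane $H_a$ meets $\Lambda$ in a single real point $c_\infty$, which is not one of these. As $H_{c_\infty}$ contains $\Lambda$ and $H_a$ does not, $c_\infty$ is a smooth point of $\Gamma_a$.

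Let $d$ be another real point of $\Lambda$. Then $d\in W_{c_\infty}$ and $F(c_\infty,d,d)=0$. Since $c_\infty$ is not a ramification point, the forms $F(c_\infty,d,\cdot\,)$ and $F(c_\infty,c_\infty,\cdot\,)$ are independent on $T_P$. So $F(c_\infty,d,\cdot\,)$ does not vanish on $W_{c_\infty}$. Thus $F(c_\infty,v,v)$ has an isotropic vector outside its radical, and so takes both signs on $W_{c_\infty}$. Taking both signs is an open condition on $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:move}, the points $a\in Y(k)$ having the same reduction as $e$ at every pole of $P$ are Zariski dense. Choose one such that $\Gamma_a$ is one-nodal and, if $k$ has a real place, Lemma~\ref{lem:real} applies. We obtain smooth points $c_\fp$ of $\Gamma_a$ at the poles, and a smooth point $c_\infty$ at the chosen real place if there is one.

Projection from the node $a$ shows that $\Gamma_a$ is birational over $k$ to a projective space, so its smooth locus satisfies weak approximation. Choose $c\in\Gamma_a(k)$ very close to all these local points.

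For general $c\in Y$, the form $F|_{W_c}$ is one-nodal. For general $c$, the form $Q_P$ is also non-degenerate on $W_c$. Otherwise every tangent hyperplane of $Y$ would be tangent to the smooth quadric $Q_P=0$ in $\PP(T_P)$. The two hypersurfaces would then have the same dual, and so would coincide. By Lemma~\ref{lem:move}, we may therefore replace $c$ by a point of $Y(k)$ that has both of these properties and is still very close to the local points.

We check the hypotheses of Proposition~\ref{prop:criterion} for $W=W_c$. Conditions (i) and (ii) have just been arranged. Condition (iii) follows from \eqref{eqn:cone} and Lemma~\ref{lem:real} if $k$ has a real place, and is automatic at a complex place. If $\fp$ is not a pole of $P$, then $P\in\Omega_\fp$, and (iv) holds at $\fp$ by Lemma~\ref{lem:local}(a). If $\fp$ is a pole, it holds by Lemmas~\ref{lem:finite} and~\ref{lem:local}(b). Hence some point of $X(k)$ lies in every $\Omega_\fp$.
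\end{proof}

\noindent\textbf{Remark.}
Seven variables is the limit of this argument. The space $W$ has dimension $n-2$. For $n\le6$ the form $Q_P$ may be anisotropic on $W\otimes k_\fp$ at a bad prime, and the proof of Lemma~\ref{lem:local}(a) fails. We make no claim for $n\le6$, and in particular none about sums of four cubes.

\begin{thebibliography}{99}

\bibitem[Alessandr\`i and Loughran(2025)]{AL}
J.~Alessandr\`i and D.~Loughran.
Fermat near misses and the integral Hilbert Property.
arXiv:2511.17456, 2025.

\bibitem[Browning and Heath-Brown(2009)]{BHB}
T.~D. Browning and D.~R. Heath-Brown.
Integral points on cubic hypersurfaces.
In \emph{Analytic Number Theory: Essays in Honour of Klaus Roth}, pages 75--90. Cambridge University Press, 2009.

\bibitem[Cao and Xu(2018)]{CX}
Y.~Cao and F.~Xu.
Strong approximation with Brauer--Manin obstruction for toric varieties.
\emph{Ann. Inst. Fourier}, 68:1879--1908, 2018.

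\bibitem[Clemens and Griffiths(1972)]{CG}
C.~H. Clemens and P.~A. Griffiths.
The intermediate Jacobian of the cubic threefold.
\emph{Ann. of Math. (2)}, 95:281--356, 1972.

\bibitem[Coccia(2018)]{Coccia}
S.~Coccia.
The Hilbert Property for integral points of affine smooth cubic surfaces.
arXiv:1807.03349, 2018.

\bibitem[Colliot-Th\'el\`ene and Harari(2016)]{CTH}
J.-L. Colliot-Th\'el\`ene and D.~Harari.
Approximation forte en famille.
\emph{J. Reine Angew. Math.}, 710:173--198, 2016.

\bibitem[Colliot-Th\'el\`ene and Xu(2013)]{CTX}
J.-L. Colliot-Th\'el\`ene and F.~Xu.
Strong approximation for the total space of certain quadric fibrations.
\emph{Acta Arith.}, 157:169--199, 2013.

\bibitem[Davenport and Lewis(1964)]{DL}
H.~Davenport and D.~J. Lewis.
Non-homogeneous cubic equations.
\emph{J. London Math. Soc.}, 39:657--671, 1964.

\bibitem[Dem'yanenko(1966)]{Dem}
V.~A. Dem'yanenko.
Sums of four cubes.
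\emph{Izv. Vyssh. Uchebn. Zaved. Mat.}, (5):64--69, 1966.

\bibitem[Harari(1994)]{Harari}
D.~Harari.
M\'ethode des fibrations et obstruction de Manin.
\emph{Duke Math. J.}, 75:221--260, 1994.

\bibitem[Katz(1973)]{Katz}
N.~M. Katz.
Pinceaux de Lefschetz: th\'eor\`eme d'existence.
Expos\'e XVII in \emph{SGA 7 II}, Lecture Notes in Math. 340. Springer, 1973.

\bibitem[Koll\'ar(2002)]{Kollar}
J.~Koll\'ar.
Unirationality of cubic hypersurfaces.
\emph{J. Inst. Math. Jussieu}, 1:467--476, 2002.

\bibitem[Lang and Weil(1954)]{LW}
S.~Lang and A.~Weil.
Number of points of varieties in finite fields.
\emph{Amer. J. Math.}, 76:819--827, 1954.

\bibitem[Mordell(1936)]{Mordell}
L.~J. Mordell.
On the four integer cubes problem.
\emph{J. London Math. Soc.}, 11:208--218, 1936.

\bibitem[O'Meara(1963)]{OMeara}
O.~T. O'Meara.
\emph{Introduction to Quadratic Forms}.
Springer, 1963.

\bibitem[Swinnerton-Dyer(2001)]{SD}
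P.~Swinnerton-Dyer.
Weak approximation and $R$-equivalence on cubic surfaces.
In \emph{Rational Points on Algebraic Varieties}, Progr. Math. 199, pages 357--404. Birkh\"auser, 2001.

\bibitem[Vaughan(1989)]{Vaughan}
R.~C. Vaughan.
A new iterative method in Waring's problem.
\emph{Acta Math.}, 162:1--71, 1989.

\bibitem[Watson(1967)]{Watson}
G.~L. Watson.
Non-homogeneous cubic equations.
\emph{Proc. London Math. Soc. (3)}, 17:271--295, 1967.

\end{thebibliography}

\end{document}
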